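# Fewer Moving Parts: A Short Proof of the Finite Length Property for Free Amalgamation Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structure $\mathbb A$ has the finite length property if, for every $d$, there is a bound on the length of chains of equivariant subspaces in the vector space with basis $\mathbb A^d$. Yang, Bojańczyk and Klin established this property, over any field, for generically ordered Fraïssé limits of free amalgamation classes whose vocabulary is finite and at most binary. We give a short, self-contained proof of their theorem, in which the main technical argument is replaced by two explicit identities. A third identity removes the restriction on arity.

## 1 Introduction

The subject of this paper is linear algebra over orbit-finite sets. We fix a field and a countable relational structure $\mathbb A$ of *atoms*. Automorphisms of $\mathbb A$ act on the space $\operatorname{Lin}\mathbb A^d$ of finite linear combinations of $d$-tuples, and the subspaces that they preserve are called *equivariant*. Although this space has infinite dimension, its chains of equivariant subspaces may have bounded length. If that happens for every $d$, then $\mathbb A$ has the *finite length property*. This property underlies the equivalence algorithm for weighted register automata [1].

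**Finite length.** Bojańczyk, Fijalkow, Klin and Moerman [1] proved the property for $(\mathbb Q,<)$, and hence for the pure set. Yang, Bojańczyk and Klin [9] went further in two directions.

- *Characteristic zero.* A short argument from representation theory covers structures that are suitably approximated by finite ones [9, Thm. 5.4].
- *Arbitrary fields.* A much longer argument covers generically ordered Fraïssé limits of free amalgamation classes, with finitely many constants named [9, Thm. 7.3]. Examples are the ordered Rado graph and the ordered triangle-free graph of Henson.

Our topic is the second theorem. It requires all relations to be at most binary, and [9, Rem. 7.4] leaves open whether this is necessary. As noted there, the Ramsey-theoretic method of Evans [3] could handle $\operatorname{Lin}\mathbb A^2$ in higher arities.

**Cogs.** The proofs in [1, Sec. 4.1] and [9, Sec. 8] share a plan, which we keep. One shows that every non-zero equivariant subspace over a single orbit contains certain alternating sums called *cogs*, and that cogs span the *balanced* vectors, i.e. those whose proper projections vanish. Similar vectors occur as polytabloids in [5] and as octahedra in design theory; see [4] and [7, Sec. 5.1].

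The difficulty lies in the spanning statement. In [9, App. E] it takes three successive double inductions. Two of them must also control how the cogs already chosen interact with one another, which calls for two further lemmas on resolving conflicts.

**Our contributions.** We prove the spanning statement with a single simple induction, and with no induction on the dimension.

- In Lemma 4.6, we decompose a balanced vector into cogs by a closed formula, provided that its atoms are arranged *tidily*.
- In Lemma 4.7, we reach tidy vectors by repeating a three-term identity $v=\alpha v+\beta v-\alpha\beta v$. No cogs are chosen in this step, so there are no interactions between them to control.

This gives [9, Thm. 7.3] in full, together with the optimal bound $2^d$ for a single orbit. Separately, in Theorem 5.1, we extend the result to relations of any arity.

Sections 2 and 3 introduce the setting and state the theorem, and Section 4 proves it. Section 5 treats higher arities. For completeness, Appendix A condenses the argument of [9] for characteristic zero. We assume only Fraïssé's theorem and the additivity of length.

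## 2 Structures

Throughout, $\sigma_0$ is a finite relational vocabulary. Substructures are induced, and are identified with their underlying sets. Two elements of a structure are *related* if they are equal, or if they occur together in a tuple of one of its $\sigma_0$-relations.

**Definition 2.1 (Free amalgamation class).** Let $\mathscr C_0$ be a class of finite $\sigma_0$-structures, closed under isomorphisms and substructures. It is a *free amalgamation class* if it contains every structure $B$ that is the union of two substructures $B_1,B_2\in\mathscr C_0$ such that each tuple in a relation of $B$ lies within $B_1$ or within $B_2$.

Fix such a class. Let $\mathscr C$ consist of its members equipped with arbitrary total orders $<$, and let $\mathbb A$ be the Fraïssé limit of $\mathscr C$. The finite substructures of $\mathbb A$ belong to $\mathscr C$, and two further properties hold [6, Sec. 7.1].

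- **Homogeneity.** Isomorphisms between finite substructures of $\mathbb A$ extend to automorphisms.
- **Extension.** If a finite $X\subset\mathbb A$ is a substructure of $B\in\mathscr C$, then some embedding $B\to\mathbb A$ is the identity on $X$.

We use free amalgamation only through the following standard observation.

**Lemma 2.2.** *Let $B$ be a finite $\sigma_0$-structure, and let $\Gamma$ be a graph on $B$ in which distinct related elements are adjacent. If every clique of $\Gamma$ is a substructure belonging to $\mathscr C_0$, then $B\in\mathscr C_0$.*

*Proof.* If $\Gamma$ is complete, there is nothing to prove. Otherwise take distinct non-adjacent $x,y$. By induction on size, $B\setminus\{x\}$ and $B\setminus\{y\}$ belong to $\mathscr C_0$. No tuple in a relation contains both $x$ and $y$, so Definition 2.1 applies. ∎

All the new atoms in Section 4 will come from one construction.

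**Definition 2.3 (Pullback).** Let $\Gamma$ be a graph on a finite set $B$, and let $h:B\to\mathbb A$ take different values at adjacent vertices. The *pullback along* $(\Gamma,h)$ is the $\sigma_0$-structure on $B$ given by
$$R(x_1,\dots,x_r)\iff \{x_1,\dots,x_r\}\text{ is a clique of }\Gamma\ \text{ and }\ R(h(x_1),\dots,h(x_r)).$$

Thus $h$ is a $\sigma_0$-embedding on every clique, and distinct non-adjacent vertices are unrelated. Lemma 2.2 and the extension property now give:

**Corollary 2.4 (Adding atoms).** *Every pullback $B$ belongs to $\mathscr C_0$. If $B$ has a finite set of atoms $X$ as a $\sigma_0$-substructure, and the order of $X$ is extended to $B$ in any way, then we may regard $B$ as a substructure of $\mathbb A$ containing $X$.*

To put a new element *just above* $x\in X$ means to put it above $x$ and below all greater elements of $X$. New elements placed just above the same $x$ are ordered arbitrarily.

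## 3 Finite length from free amalgamation

Fix any field, and write $\operatorname{Lin}Y$ for the vector space with basis $Y$. Fix also a finite set $S\subset\mathbb A$ of constants, and let $G$ be the group of automorphisms that fix $S$ pointwise. From now on, orbits and equivariance refer to $G$.

The *length* of a space $V$ with a linear $G$-action is the supremum of those $n$ for which there is a chain $V_0\subsetneq\dots\subsetneq V_n$ of equivariant subspaces. By the Jordan–Hölder Theorem, length is additive: for an equivariant subspace $W\subseteq V$, the length of $V$ is the sum of the lengths of $W$ and $V/W$.

An *orbit-finite set* is a quotient of an equivariant subset of some $\mathbb A^d$ by an equivariant equivalence relation. The *finite length property* says that $\operatorname{Lin}Y$ has finite length for every such set $Y$. By additivity, it is enough to consider $Y=\mathbb A^d$.

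**Theorem 3.1 ([9, Thm. 7.3]).** *Let $\mathscr C_0$ be a free amalgamation class over a finite vocabulary of unary and binary relations, and let $\mathbb A$ be the Fraïssé limit of its totally ordered expansions. Then $\mathbb A$, with any finite set $S$ of constants named, has the finite length property over any field.*

The irreflexivity convention of [9] will not be needed. The theorem also covers all reducts of $\mathbb A$, such as the unordered Fraïssé limit of $\mathscr C_0$, because a larger group has fewer equivariant subspaces.

## 4 Two identities: proof of Theorem 3.1

The arity restriction plays no role until Section 4.4.

### 4.1 Orbits and projections

An *ordered orbit* of dimension $d\ge 0$ is the orbit $\mathcal O$ of a tuple $o=(o_1<\dots<o_d)$ of atoms outside $S$. We put $I=\{1,\dots,d\}$, and write $S\cup c$ for $S$ together with the entries of a tuple $c$. By homogeneity, $c\in\mathcal O$ exactly when the identity on $S$ together with $c_i\mapsto o_i$ defines an isomorphism $S\cup c\to S\cup o$.

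For $J\subseteq I$, the projection $c\mapsto c|^J$ onto the positions in $J$ maps $\mathcal O$ onto an ordered orbit $\mathcal O|^J$. We extend it linearly. For a vector $v=\sum_c v(c)\,c$ in $\operatorname{Lin}\mathcal O$, let $[v]$ be the set of tuples with a non-zero coefficient, and let $X_v$ consist of $S$ and all entries of these tuples.

Call $v$ *balanced* if $v|^{I\setminus\{i\}}=0$ for every $i\in I$. A balanced vector has two immediate properties.

- **(B1)** Suppose that, for some $i$, a tuple $f(c)$ depends only on $c|^{I\setminus\{i\}}$ as $c$ ranges over $[v]$. Then $\sum_c v(c)f(c)=0$, as one sees by grouping terms according to $c|^{I\setminus\{i\}}$.
- **(B2)** Suppose that a *substitution* $\gamma(c)=(\gamma_1(c_1),\dots,\gamma_d(c_d))$, where the $\gamma_i$ are arbitrary functions, maps $[v]$ into $\mathcal O$. Then $\gamma v=\sum_c v(c)\gamma(c)$ is balanced. This is (B1) applied to $f(c)=\gamma(c)|^{I\setminus\{i\}}$.

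We shall prove the following.

**Theorem 4.1.** *For an ordered orbit $\mathcal O$, every non-zero equivariant subspace of $\operatorname{Lin}\mathcal O$ contains all balanced vectors.*

*Proof of Theorem 3.1 from Theorem 4.1.* Since $\mathbb A$ is homogeneous over a finite vocabulary, each of its powers has finitely many orbits. Each orbit is in equivariant bijection with an ordered one: delete constants and repetitions, then sort. So it suffices to show that $\operatorname{Lin}\mathcal O$ has length at most $2^d$.

List the subsets of $I$ as $J_1,\dots,J_{2^d}$, in order of non-decreasing size. Let $N_k$ consist of the vectors whose projections onto $J_1,\dots,J_k$ vanish, so that
$$\operatorname{Lin}\mathcal O=N_0\supseteq N_1\supseteq\dots\supseteq N_{2^d}=\{0\}.$$
All proper subsets of $J_k$ precede it in the list. Hence projection onto $J_k$ embeds $N_{k-1}/N_k$ equivariantly into the space of balanced vectors of $\operatorname{Lin}\mathcal O|^{J_k}$. That space has length at most $1$ by Theorem 4.1, and additivity gives the bound. ∎

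The bound $2^d$ is known to be optimal [9, Cor. 8.16]. For the rest of the proof we fix $\mathcal O$ and $o$.

### 4.2 Finding cogs

Given tuples $a,b$ and $J\subseteq I$, the *mixture* $m_J(a,b)$ has entry $b_i$ for $i\in J$ and entry $a_i$ for $i\notin J$. The next notions are those of [9, Sec. 8.2], phrased for any arity.

**Definition 4.2 (Duos and cogs).** Two tuples $a,b\in\mathcal O$ form a *duo* if:

1. $a_1<b_1<a_2<b_2<\dots<a_d<b_d$;
2. every mixture $m_J(a,b)$ lies in $\mathcal O$;
3. for every $i$, the atoms $a_i$ and $b_i$ are unrelated in $S\cup a\cup b$.

The *cog* of this duo is the vector
$$a\between b=\sum_{J\subseteq I}(-1)^{|J|}\,m_J(a,b).$$

These conditions determine the structure on $S\cup a\cup b$. Indeed, conditions 1 and 2 determine the order. Any tuple of its elements either lies within some $S\cup m_J(a,b)$, where condition 2 determines its relations, or contains both $a_i$ and $b_i$ for some $i$, and then belongs to no $\sigma_0$-relation. By homogeneity, all cogs therefore lie in one orbit.

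The following lemma is [9, Thm. 8.10]. We prove it by the cancellation argument of [1].

**Lemma 4.3.** *Every non-zero equivariant subspace $V\subseteq\operatorname{Lin}\mathcal O$ contains all cogs.*

*Proof.* Take a non-zero $v\in V$ and some $a\in[v]$. Add new atoms $b_1,\dots,b_d$ to $X_v$ by Corollary 2.4, as follows. The map $h$ is the identity on $X_v$ and sends $b_i$ to $a_i$. Vertices are adjacent whenever their images differ, and $b_i$ is just above $a_i$.

For $J\subseteq I$, replacing $a_i$ by $b_i$ for all $i\in J$ turns $X_v$ into a clique that $h$ maps isomorphically onto $X_v$. So this replacement extends to some $\pi_J\in G$. In particular $m_J(a,b)=\pi_J a\in\mathcal O$, and $a,b$ form a duo.

Any $c\in[v]$ other than $a$ omits some $a_i$, since both tuples are increasing. Then $\pi_Jc=\pi_{J\cup\{i\}}c$ for all $J$, and the contributions of $c$ cancel in pairs in the sum
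$$\sum_{J\subseteq I}(-1)^{|J|}\,\pi_Jv=v(a)\cdot(a\between b).$$
Thus $V$ contains one cog, and hence all of them. ∎

### 4.3 Spanning by cogs: a formula

It remains to write every balanced vector as a linear combination of cogs. We begin with a small case.

**Example 4.4.** Let $\mathbb A=(\mathbb Q,<)$, $S=\emptyset$ and $d=2$, and let $v$ be balanced. Take an atom $z$ above $X_v$. For each $y\in X_v$, take an atom $z_y<y$ above all smaller elements of $X_v$. Then
$$v=\sum_{(x,y)\in[v]}v(x,y)\,\bigl((x,y)-(z_y,y)-(x,z)+(z_y,z)\bigr).$$
Each bracket is a cog. The last three of its terms sum to zero by (B1), because each of them ignores $x$ or ignores $y$.

In other structures a suitable $z$ need not exist [9, Sec. 8.4]. If $\mathcal O$ is the orbit of edges in the ordered triangle-free graph, then $z$ must be adjacent to all first entries and to no second entry. This is impossible when two first entries are adjacent, or when an atom occurs in both positions. ◁

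The next definition excludes such obstacles.

**Definition 4.5 (Tidy vector).** A vector $v\in\operatorname{Lin}\mathcal O$ is *tidy* if the $\sigma_0$-structure $X_v$ is the pullback along some $(\Gamma,h)$ such that:

1. $h$ is the identity on $S$, and $h(c_i)=o_i$ for all $c\in[v]$ and $i\in I$;
2. $S\cup c$ is a clique of $\Gamma$ for every $c\in[v]$.

**Lemma 4.6.** *Every tidy balanced vector $v$ is a linear combination of cogs.*

*Proof.* For each word $w$ of the form $c_{i+1}\cdots c_d$, with $c\in[v]$ and $i\in I$, we add one new atom $z_w$ to $X_v$. Note that the length of $w$ determines $i$, and that $w$ is empty when $i=d$. To apply Corollary 2.4, extend $h$, $\Gamma$ and the order as follows:

- $h(z_w)=o_i$;
- $z_w$ is adjacent to every vertex, old or new, with a different image under $h$;
- $z_w$ is just above $x_w$, the largest $i$-th entry of a tuple in $[v]$ that ends in $w$.

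For $c\in[v]$, define the tuple $z(c)$ by $z(c)_i=z_{c_{i+1}\cdots c_d}$. We check the three conditions for $c$ and $z(c)$ to form a duo, writing $w=c_{i+1}\cdots c_d$.

1. We have $c_i\le x_w<z_w$. If $i<d$, then $x_w<c_{i+1}$, and so $z_w<c_{i+1}$.
2. The atom $z_w$ compares with the elements of $S$ as $x_w$ does, and hence as $o_i$ does. So $h$ is an order-preserving bijection from $S\cup m_J(c,z(c))$ to $S\cup o$. The former set is a clique, so this bijection is an isomorphism.
3. The vertices $c_i$ and $z_w$ are distinct and non-adjacent, and hence unrelated.

We claim that
$$v=\sum_{c\in[v]}v(c)\cdot\bigl(c\between z(c)\bigr).\tag{1}$$
Expand the right-hand side as
$$\sum_{J\subseteq I}(-1)^{|J|}\sum_{c\in[v]}v(c)\,m_J(c,z(c)).$$
The term for $J=\emptyset$ is $v$. For $J\neq\emptyset$, let $i=\min J$. An entry of $m_J(c,z(c))$ is either $c_k$ with $k\neq i$, or $z_{c_{k+1}\cdots c_d}$ with $k\ge i$. Neither depends on $c_i$, so the inner sum vanishes by (B1). ∎

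### 4.4 Tidying up

**Lemma 4.7.** *If $\sigma_0$ is at most binary, then every balanced vector $v\in\operatorname{Lin}\mathcal O$ is a sum of tidy balanced vectors.*

*Proof.* Assume $v\ne0$. We adapt some terminology from [9, App. E]. A tuple $c$ *passes through* $(i,x)$ if $c_i=x$, and $(i,x)$ is a *location* of $v$ if some tuple in $[v]$ passes through it. Two locations $(i,x)$ and $(j,y)$ form a *conflict* if $x$ and $y$ are related, but no tuple in $[v]$ passes through both. In particular, an atom that occurs in two different positions gives a conflict. We use induction on the number of conflicts.

*Suppose that there are no conflicts.* Then each atom occurs in one position only, so the map $h$ of Definition 4.5 is well defined. Let $\Gamma$ join two distinct elements of $X_v$ if they lie in a common set $S\cup c$ with $c\in[v]$. The map $h$ is an embedding on each such set. Two elements that share no such set are unrelated, as otherwise they would give a conflict. Since relations are at most binary, $X_v$ is the pullback along $(\Gamma,h)$, and $v$ is tidy.

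*Otherwise, choose a conflict* $(i,x),(j,y)$, with $x=y$ if possible. Then

$$\text{no tuple in $[v]$ has two entries in $\{x,y\}$.}\tag{$*$}$$

If $x=y$, this holds because tuples have no repetitions. If $x\ne y$, then by our choice $x$ occurs only in position $i$ and $y$ only in position $j$, so $(*)$ follows from the definition of a conflict.

Add two distinct new atoms $x',y'$ to $X_v$ by Corollary 2.4, as follows:

- $h$ is the identity on $X_v$, and $h(x')=x$, $h(y')=y$;
- $X_v$ is a clique, and both $x'$ and $y'$ have neighbourhood $X_v\setminus\{x,y\}$;
- $x'$ is just above $x$, and $y'$ is just above $y$.

Let $\alpha$ be the substitution that replaces $x$ by $x'$ in position $i$ and changes nothing else. Similarly, let $\beta$ replace $y$ by $y'$ in position $j$. By $(*)$, at most one of them changes any given $c\in[v]$. So either $\beta c=c$ and $\alpha\beta c=\alpha c$, or $\alpha c=c$ and $\alpha\beta c=\beta c$. In both cases $c=\alpha c+\beta c-\alpha\beta c$, and therefore
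$$v=\alpha v+\beta v-\alpha\beta v.\tag{2}$$

Let $\gamma$ be any of $\alpha,\beta,\alpha\beta$. For $c\in[v]$, the set $S\cup\gamma c$ is a clique by $(*)$, and $h$ maps it isomorphically onto $S\cup c$. So $\gamma c\in\mathcal O$, and $\gamma v$ is balanced by (B2).

Finally, $\gamma v$ has fewer conflicts than $v$. Indeed, $\gamma$ renames tuples and locations bijectively, with inverse given by $h$, and it preserves which tuples pass through which locations. Related atoms have related images under $h$, so every conflict of $\gamma v$ comes from a conflict of $v$. The chosen conflict disappears, since each of the pairs $(x',y)$, $(x,y')$ and $(x',y')$ is unrelated. The induction hypothesis thus applies to all three summands in (2). ∎

By Lemmas 4.7 and 4.6, every balanced vector is a linear combination of cogs. Together with Lemma 4.3, this proves Theorem 4.1 and hence Theorem 3.1.

**Remark 4.8.** Lemmas 4.6 and 4.7 only add and subtract coefficients. They are therefore valid for coefficients in any abelian group, which gives the vector-valued spanning theorem [9, Thm. 8.12] as well.

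## 5 Finite length in arbitrary arity

This section is not needed for Theorem 3.1. It settles the point left open in [9, Rem. 7.4] about arity, and applies for instance to random hypergraphs and to the generic tetrahedron-free $3$-hypergraph.

**Theorem 5.1.** *Theorems 3.1 and 4.1 hold for every finite relational vocabulary $\sigma_0$.*

The arity restriction was used only in the base case of Lemma 4.7. We replace that step by an alternating sum over many overlapping copies of $X_v$. The construction was suggested by the partite method of Nešetřil and Rödl [8], with inclusion–exclusion taking the place of Ramsey theory. The copies overlap as in the iterated doubling construction of [2].

*Proof.* It suffices to prove Lemma 4.7 without the restriction. Let $v\neq0$ be balanced.

*Separating positions.* Suppose that an atom $x$ occurs in two positions. Identity (2) with $y=x$ is valid in any arity. It expresses $v$ through three balanced vectors, each with as many locations as $v$ but with more atoms. The number of atoms outside $S$ never exceeds the number of locations, so this process terminates.

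We may thus assume that each atom occurs in one position only. Then the map $h$ of Definition 4.5 is well defined on $X=X_v$. Let $P$ be the pullback along $h$ and the graph that joins all vertices with different images. So $P$ and $X$ are two members of $\mathscr C_0$ on the same set, and they agree on $S\cup c$ for every $c\in[v]$.

*Making copies.* For $x\in X$ and $K\subseteq[v]$, put
$$N(x)=\{c\in[v]\mid x\notin S\cup c\},\qquad x^K=(x,\;K\cap N(x)),\qquad X^K=\{x^K\mid x\in X\}.$$
Identify $x^\emptyset$ with $x$. Then $X^\emptyset=X$, and $s^K=s$ for $s\in S$. The set $X^\emptyset$ keeps its own $\sigma_0$-structure. For $K\neq\emptyset$, give $X^K$ the structure of $P$ via $x\mapsto x^K$.

These structures agree on their overlaps. This is clear for two copies of $P$. If $c\in K$, then $X^K\cap X^\emptyset\subseteq S\cup c$, where $P$ and $X$ agree. Taking the union of all the sets $X^K$ and of their relations, we therefore obtain a structure $B$ that has each $X^K$ as a substructure.

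*Embedding the copies.* To see that $B\in\mathscr C_0$, join two distinct elements if they lie in a common $X^K$. By Lemma 2.2, it is enough to show that every clique $C$ lies in a single $X^K$.

Let $K$ be the union of the second components of the elements of $C$, and let $(x,M)\in C$. Any $(y,M')\in C$ shares some $X^L$ with $(x,M)$, so
$$M'\cap N(x)\subseteq L\cap N(x)=M.$$
Hence $K\cap N(x)\subseteq M$. The reverse inclusion is immediate, so $(x,M)=x^K$, as required.

Order $B$ by first components, breaking ties arbitrarily. By the extension property, we may regard $B$ as a substructure of $\mathbb A$ containing $X$.

*The identity.* For $c\in[v]$, put $c^K=(c_1^K,\dots,c_d^K)$. The map $x\mapsto x^K$ is an isomorphism from $S\cup c$ to $S\cup c^K$, so $c^K\in\mathcal O$. The vector $v^K=\sum_c v(c)\,c^K$ is balanced by (B2). It is tidy when $K\neq\emptyset$, because then $X^K$ is a copy of $P$.

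Since $c\notin N(c_i)$ for all $i$, we have $c^K=c^{K\cup\{c\}}$. So the contributions of each $c$ to $\sum_{K\subseteq[v]}(-1)^{|K|}v^K$ cancel in pairs. As $v^\emptyset=v$, this says that
$$v=\sum_{\emptyset\ne K\subseteq[v]}(-1)^{|K|+1}\,v^K,\tag{3}$$
which is a sum of tidy balanced vectors. ∎

## 6 Conclusion

Identities (1) and (2) carry the proof of Theorem 3.1, and identity (3) extends it to all arities. Free amalgamation enters only through Lemma 2.2, but it cannot simply be dropped from Theorem 4.1. In the Fraïssé limit of finite totally ordered sets with an equivalence relation, the differences of equivalent atoms span a non-zero equivariant subspace of $\operatorname{Lin}\mathbb A$ that misses some balanced vectors. This suggests a question.

- Is there a finer notion of balance for which identities of the same kind hold without free amalgamation? A test case is the universal partial order, singled out in [9].

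## References

[1] M. Bojańczyk, J. Fijalkow, B. Klin and J. Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. *TheoretiCS* 3, article 13, 2024. arXiv:2104.02438.

[2] D. Conlon, H. Hàn, Y. Person and M. Schacht. Weak quasi-randomness for uniform hypergraphs. *Random Structures & Algorithms* 40:1–38, 2012.

[3] D. M. Evans. Permutation modules for Ramsey structures. arXiv:2603.29606, 2026.

[4] J. E. Graver and W. B. Jurkat. The module structure of integral designs. *Journal of Combinatorial Theory, Series A* 15:75–90, 1973.

[5] D. G. D. Gray. The structure of some permutation modules for the symmetric group of infinite degree. *Journal of Algebra* 193:122–143, 1997.

[6] W. Hodges. *Model Theory*. Cambridge University Press, 1993.

[7] P. Keevash. The existence of designs II. arXiv:1802.05900, 2018.

[8] J. Nešetřil and V. Rödl. The partite construction and Ramsey set systems. *Discrete Mathematics* 75:327–334, 1989.

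[9] J. Yang, M. Bojańczyk and B. Klin. The finite length property of the Rado graph and friends. *LICS 2026*, LIPIcs 380, article 82. Numbering follows the full version, arXiv:2605.21681.

## A Finite length in characteristic zero

The other finite length theorem of [9] is independent of the above. The proof below is the one given there, shortened by using projections in place of a decomposition into irreducible summands.

**Theorem A.1 ([9, Thm. 5.4]).** *Let $\mathbb M$ be a homogeneous relational structure. Suppose that for every $k$ there is a number $n_k$ such that each finite subset of $\mathbb M$ lies in a finite substructure $\mathbb B$ for which $\operatorname{Aut}(\mathbb B)$ has at most $n_k$ orbits on $\mathbb B^k$. Then, over a field of characteristic zero, $\operatorname{Lin}\mathbb M^d$ has length at most $n_{2d}$ with respect to $\operatorname{Aut}(\mathbb M)$.*

*Proof.* Given an equivariant chain $V_0\subsetneq\dots\subsetneq V_n$, pick a vector in each $V_i\setminus V_{i-1}$. Choose $\mathbb B$, for $k=2d$, containing all atoms of these vectors. The spaces $W_i=V_i\cap\operatorname{Lin}\mathbb B^d$ increase strictly, and by homogeneity they are $\operatorname{Aut}(\mathbb B)$-equivariant.

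Take a linear projection of $\operatorname{Lin}\mathbb B^d$ onto $W_i$ and average its conjugates under $\operatorname{Aut}(\mathbb B)$. This gives an equivariant projection $p_i$ onto $W_i$. The maps $p_1,\dots,p_n$ are linearly independent, since any combination of $p_1,\dots,p_{i-1}$ has its image inside $W_{i-1}$. Their matrices are constant on the orbits of $\mathbb B^d\times\mathbb B^d$, so they lie in a space of dimension at most $n_{2d}$. Hence $n\le n_{2d}$. ∎
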